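\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\qn}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\bf Computing and separating the $\SU(n)$ Casson invariants\\ of fibered knots in all ranks and degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For coprime $n$ and $d$, Frohman's $\SU(n)$ Casson invariant $\la_{n,d}$ of a fibered knot is the Lefschetz number of the monodromy on the moduli space of stable bundles of rank $n$ with fixed determinant of degree $d$. We compute it for all $n$ and $d$. It is a coefficient of a power series obtained from the Conway polynomial by a Lagrange inversion, followed by one elementary operation for each Farey fraction below $d/n$. We then settle the question of how $\la_{n,d}$ depends on $d$: apart from the symmetry $d\mapsto\pm d \bmod n$, the invariants of a given rank are algebraically independent, and those of all ranks are linearly independent. We also show that in large genus the moduli spaces of degree $\pm1$ have strictly the smallest total Betti number.
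\end{abstract}

\setcounter{section}{-1}

\section{Introduction}
\subsection{Overview}
Let $\Sigma$ be a compact oriented surface of genus $g\geq2$ with one boundary circle. Let $\varphi$ be a diffeomorphism of $\Sigma$ fixing the boundary, such as the monodromy of a fibered knot. For coprime integers $n\geq1$ and $d$, put
$$N_{n,d}=\{\rho\colon\pi_1(\Sigma)\to\SU(n)\ :\ \rho(\partial\Sigma)=e^{2\pi\sqrt{-1}\,d/n}\}\,/\,\text{conjugation}.$$
This is a compact manifold. By Narasimhan and Seshadri \cite{NS}, it is the moduli space of stable bundles of rank $n$ with fixed determinant of degree $d$ on a curve of genus $g$. The map $\varphi$ acts on it, and we write
$$\la_{n,d}=\sum_i(-1)^i\operatorname{tr}\big(\varphi^*\mid H^i(N_{n,d};\Q)\big).$$
Up to a sign convention, this is the $\SU(n)$ Casson invariant introduced by Frohman \cite{Fr}. It counts representations of the knot group with prescribed central holonomy along the longitude. Clearly $\la_{n,d}=\la_{n,d+n}$, and complex conjugation gives $\la_{n,d}=\la_{n,-d}$.

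Define integers $C_0,C_1,\ldots$ by
$$\Delta(t):=\det\big(1-t\varphi^*\mid H^1(\Sigma)\big)=t^g\,\nabla(t^{1/2}-t^{-1/2}),\qquad \nabla(z)=\sum_{k\geq0}C_kz^{2k}.$$
For a fibered knot in $S^3$ we have $C_0=\pm1$, and $C_0\nabla$ is the Conway polynomial. We give $C_k$ weight $k$.

Frohman showed that $\la_{n,d}$ is determined by $\nabla$ through the Atiyah--Bott recursion \cite{AB}. Frohman and Nicas \cite{FN} extended the invariant to other knots and expressed it as a universal polynomial in the $C_k$. Finding this polynomial is another matter. Zagier \cite{Z} solved the recursion in closed form, but his solution is a sum of $2^{n-1}$ rational functions of $t$, each with a pole of order $2n-2$ at the point $t=1$ where it has to be evaluated. Boden and Nicas \cite{BN} used integral equations to determine the part of highest weight, which is the same for all $d$. Direct computation in small rank shows that the remaining terms can depend on $d$. Harder and Narasimhan \cite{HN} distinguish the spaces $N_{n,d}$ by their individual Betti numbers, but that argument uses the grading, which a Lefschetz number forgets. To our knowledge, the following problem has remained open.

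\begin{prob}\label{problem}
Determine $\la_{n,d}$, including its terms of lower weight, for all coprime $n$ and $d$. Decide in every rank which degrees give the same invariant.
\end{prob}

We solve both parts. Assume $C_0\neq0$, and define $\tau_k$, $D$ and $V=\sum_{k\geq1}V_kx^k$ by
\begin{equation}\label{e:V}
\log\frac{\nabla(z)}{C_0}=\sum_{k\geq1}\tau_kz^{2k},\qquad
D(w)=C_0\exp\sum_{k\geq1}\binom{2k}{k}\tau_kw^k,\qquad V=x\,D(V).
\end{equation}
For a reduced fraction $\mu=d/n$, let $T_\mu$ be the following operation on power series $c=\sum_{k\geq1}c_kx^k$:
\begin{equation}\label{e:T}
T_\mu c=\sum_{n\mid k}c_kx^k+\sum_{n\nmid k}c_kx^k\,f^{\,1-2\{k\mu\}},\qquad f=1+\sum_{n\mid k}c_kx^k.
\end{equation}
Here $\{\cdot\}$ is the fractional part. For $0\leq\mu<1$, let
$$c(\mu)=\sum_{k\geq1}c_k(\mu)x^k$$
be the result of applying to $V$ the operations $T_\nu$ for all rational $\nu\in(0,\mu]$, in increasing order of $\nu$. As $T_{d/n}$ is the identity modulo $x^{n+1}$, each coefficient changes only finitely many times. Our main result is as follows.

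\begin{thm}\label{main}
If $C_0\neq0$, then for all coprime $n$ and $d$ with $0<d<n$,
$$\la_{n,d}=\frac{c_n(d/n)}{n\,C_0}.$$
\end{thm}

Since $\la_{n,d}$ is a polynomial in the $C_k$, this determines it for $C_0=0$ as well. For $d=1$ no operation $T_\nu$ intervenes, so that $\la_{n,1}=V_n/nC_0$. Thus
$$\la_{2,1}=C_1,\qquad\la_{3,1}=C_1^2+2C_0C_2,\qquad\la_{4,1}=C_1^3+7C_0C_1C_2+5C_0^2C_3.$$
The first other case is $2/5$. The fractions $1/4$ and $1/3$ give $c_5(2/5)=V_5+\frac12V_1V_4-\frac13V_2V_3$, that is,
$$\la_{5,2}=\la_{5,1}+2C_0^2\,(C_1C_2+C_0C_3).$$

The second part of Problem \ref{problem} has the following answer. Call a pair $(n,d)$ \emph{normalized} if $\gcd(n,d)=1$ and $1\leq d\leq n/2$.

\begin{thm}\label{indep}
Regard the $\la_{n,d}$, with $(n,d)$ normalized, as functions on the set of fibered knots in $S^3$.
\begin{enumerate}
\item[(a)] For each fixed $n$, they are algebraically independent over $\Q$.
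\item[(b)] The whole family, together with the constant function $1$, is linearly independent over $\Q$.
\end{enumerate}
\end{thm}

A single knot suffices to separate the invariants of a given rank.

\begin{cor}\label{knot}
Let $n\geq5$. A fibered knot with Conway polynomial $1+z^{2n-4}$ has
$$\la_{n,d}=\binom{2n-4}{n-2}\frac{(d-1)(n-d-1)}{n(n-1)}$$
for all $d$ prime to $n$ with $0<d<n$.
\end{cor}

The formula also applies to the total Betti number $\dim H^*(N_{n,d};\Q)$.

\begin{cor}\label{betti}
Fix coprime $n$ and $d$ with $d\not\equiv\pm1\pmod n$. For all sufficiently large $g$, the total Betti number of $N_{n,d}$ is strictly greater than that of $N_{n,1}$.
\end{cor}

The proof of Theorem \ref{main} takes place in a quantum torus, where the Atiyah--Bott recursion becomes a factorization of one explicit element according to slope. This formulation, and the passage from conjugation by a factor to a substitution at $t=1$, are due to Reineke \cite{R1,R2} and Kontsevich--Soibelman \cite{KS}; see Mozgovoy--Reineke \cite{MR} for bundles on curves. Our observation is that the element to be factorized commutes with a sum $J$ of two monomials. The dressing argument from the theory of Lax equations (cf.\ Ueno--Takasaki \cite{UT}) then shows that the conjugate of $J$ by any half of the product has only one term in each positive rank. These terms have no pole at $t=1$. The way they jump is analogous to the framed wall-crossing of Gaiotto--Moore--Neitzke \cite{GMN}.

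\subsection{Outline}
In Sect.~\ref{s:slope} we construct the conjugates of $J$ and show that they change by $T_\mu$ when the slope passes $\mu$. In Sect.~\ref{s:zero} we identify the conjugate at slope zero with $V$. Sect.~\ref{s:casson} contains the proofs of the statements above.

\subsection{Setting}
In Sects.~\ref{s:slope} and \ref{s:zero} the map $\varphi$ is fixed and $C_0\neq0$. We work over the field $\Q((t))$ with its $t$-adic valuation.

\paragraph{Notation.}
\begin{enumerate}
\item $\cO\subset\Q((t))$ is the ring of rational functions without a pole at $t=1$.
\item $\qn{n}=t^{-n}-t^n$, and $\nabla_i=\nabla(t^{i-1/2}-t^{1/2-i})\in\Z[t^{\pm1}]$.
\item $L_{n,d}(t)=\sum_i(-t)^i\operatorname{tr}(\varphi^*\mid H^i(N_{n,d};\Q))$, so that $\la_{n,d}=L_{n,d}(1)$.
\item A \emph{type} is a sequence $(n_1,d_1),\ldots,(n_r,d_r)$ in $\Z_{>0}\times\Z$ whose slopes $d_i/n_i$ strictly decrease.
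\item The \emph{cuts} of a composition $n=k_1+\cdots+k_r$ are the numbers $k_1+\cdots+k_i$ for $1\leq i<r$.
\end{enumerate}

\section{Variation of the slope}\label{s:slope}
\subsection{The Atiyah--Bott recursion}
We use the following result of Frohman \cite{Fr}, the version for Lefschetz polynomials of the recursion in \cite{AB}; see also \cite{BN}.

\begin{thm}[\cite{AB,Fr}]\label{t:AB}
Define $P_{n,d}\in\Q[[t]]$, for $n\geq1$ and $d\in\Z$, recursively by
$$\frac{\prod_{i=1}^n\Delta(t^{2i-1})}{(1-t^{2n})\prod_{i=1}^{n-1}(1-t^{2i})^2}
=\sum t^{\,2\sum_{i<j}(d_in_j-d_jn_i+(g-1)n_in_j)}\prod_iP_{n_i,d_i},$$
where the sum runs over all types with sum $(n,d)$. If $\gcd(n,d)=1$, then
$$P_{n,d}=\frac{\Delta(t)\,L_{n,d}(t)}{1-t^2}.$$
With $(1+t)^{2g}$ in place of $\Delta(t)$, the same holds with the Poincar\'e polynomial of $N_{n,d}$ in place of $L_{n,d}$.
\end{thm}

Put $b_{n,d}=t^{-(g-1)n^2}P_{n,d}$. After multiplication by $t^{-(g-1)n^2}$, the recursion reads
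\begin{equation}\label{e:HN}
B_n:=\frac{\nabla_1\cdots\nabla_n}{\qn{n}\prod_{i=1}^{n-1}\qn{i}^2}
=\sum t^{\,2\sum_{i<j}(d_in_j-d_jn_i)}\prod_ib_{n_i,d_i}.
\end{equation}
Each $d_in_j-d_jn_i$ in this sum is positive, and $\prod_ib_{n_i,d_i}$ has valuation at least $-(g-1)n^2$.

\subsection{The quantum torus}
Consider symbols $e_{n,d}$ of \emph{rank} $n\in\Z_{\geq0}$ and \emph{degree} $d\in\frac12\Z$, with the associative product
$$e_{n,d}\,e_{n',d'}=t^{2(dn'-d'n)}\,e_{n+n',d+d'}.$$
The formal sums of these symbols whose degrees are bounded below in each rank form an algebra over $\Q((t))$. So do those whose degrees are bounded above in each rank. In either algebra, an element whose part of rank zero is $1$ is invertible.

Fix $\mu\in\Q$. The \emph{$\mu$-height} of $e_{n,d}$ is $d-\mu n$. Let
$$A^+_\mu\quad(\text{resp. }A^-_\mu)$$
be the sum of the products $(b_{n_1,d_1}e_{n_1,d_1})\cdots(b_{n_r,d_r}e_{n_r,d_r})$ over all types, including the empty one, whose slopes are all $>\mu$ (resp.\ all $\leq\mu$). The terms of positive rank in $A_\mu^+$ and in its inverse have positive height. The terms of $A_\mu^-$ and of its inverse have nonpositive height. The coefficients of $A_\mu^\pm$ in rank $n$ have valuation at least $-(g-1)n^2$.

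\begin{lem}\label{l:conv}
For any symbol $e$, each coefficient of the expanded product $A_\mu^+\,e\,A_\mu^-$ is a sum of terms whose valuations tend to infinity.
\end{lem}
\begin{proof}
Let $e$ have rank $m$ and height $h$. Take terms of $A_\mu^+$ and $A_\mu^-$ with ranks $n_1,n_2$ and heights $h_1\geq0\geq h_2$. Multiplying the three symbols produces $t$ to the power
$$2\big(h_1(m+n_2)-h_2(m+n_1)+h(n_2-n_1)\big).$$
For a given coefficient, $n_1+n_2$ and $h_1+h_2$ are fixed. Only finitely many terms have $n_1n_2=0$, or have $h_1$ below a given bound. If $n_1n_2\neq0$, the exponent tends to infinity with $h_1$.
\end{proof}

In particular $A_\mu^+A_\mu^-$ is defined, and \eqref{e:HN} says that
\begin{equation}\label{e:fact}
A_\mu^+A_\mu^-=A:=1+\sum_{n\geq1}B_n\sum_{d\in\Z}e_{n,d}.
\end{equation}
Set
$$y=e_{0,1/2},\qquad J=y+y^{-1}.$$
We have $y^{\pm1}e_{n,d}=t^{\pm n}e_{n,d\pm1/2}$ and $e_{n,d}\,y^{\pm1}=t^{\mp n}e_{n,d\pm1/2}$. Hence multiplying $\sum_de_{n,d}$ by $J$ on either side gives $(t^n+t^{-n})\sum_de_{n,d+1/2}$. Therefore
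\begin{equation}\label{e:comm}
JA=AJ.
\end{equation}

\begin{prop}\label{p:strip}
There are elements $\ka_n(\mu)\in\Q((t))$ such that
$$I_\mu:=(A_\mu^+)^{-1}JA_\mu^+=J+\sum_{n\geq1}\ka_n(\mu)\,e_{n,\lfloor n\mu\rfloor+1/2}.$$
\end{prop}
\begin{proof}
We drop $\mu$ from the notation. Let $I^+=(A^+)^{-1}JA^+$ and $I^-=A^-J(A^-)^{-1}$, and write $I_n^\pm$ for their parts of rank $n$. Then $I_0^\pm=J$, and all degrees occurring in $I^\pm$ lie in $\Z+\frac12$. For $n\geq1$, the terms of $I_n^+$ have height $>-\frac12$ and those of $I_n^-$ have height $\leq\frac12$. The only degree satisfying both conditions is $\lfloor n\mu\rfloor+\frac12$. So it suffices to prove $I_n^+=I_n^-$ for all $n$.

Suppose that $I^+$ and $I^-$ agree in ranks less than $n$. By what we have just said, their common part $I'$ in those ranks is a finite sum. Modulo terms of rank greater than $n$,
$$JA^+\equiv A^+I'+I_n^+,\qquad A^-J\equiv I'A^-+I_n^-.$$
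Multiply the first congruence by $A^-$ on the right and the second by $A^+$ on the left. By Lemma \ref{l:conv}, the product $A^+I'A^-$ converges and does not depend on the bracketing. Thus \eqref{e:fact} gives
$$JA\equiv A^+I'A^-+I_n^+,\qquad AJ\equiv A^+I'A^-+I_n^-.$$
Now \eqref{e:comm} yields $I_n^+=I_n^-$.
\end{proof}

\subsection{The wall-crossing formula}
\begin{prop}\label{p:wall}
Let $\mu=d/n$ be a reduced fraction and $M\geq n$ an integer. Let $\nu<\mu$ be such that the open interval $(\nu,\mu)$ contains no fraction with denominator at most $M$.
\begin{enumerate}
\item[(a)] We have $\ka_n(\nu)=\ka_n(\mu)=\qn{n}\,b_{n,d}$. This element lies in $\cO$, and its value at $t=1$ is $nC_0\la_{n,d}$.
\item[(b)] If $\ka_k(\nu)\in\cO$ for all $k\leq M$, then $\ka_k(\mu)\in\cO$ for all $k\leq M$, and
$$\sum_{k\leq M}\ka_k(\mu)\big|_{t=1}\,x^k\equiv T_\mu\Big(\sum_{k\leq M}\ka_k(\nu)\big|_{t=1}\,x^k\Big)\pmod{x^{M+1}}.$$
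\end{enumerate}
\end{prop}
\begin{proof}
We compute modulo terms of rank greater than $M$, and height means $\mu$-height. Put
$$W=e_{n,d},\qquad F(W)=1+\sum_{j\geq1}b_{jn,jd}W^j.$$
The hypothesis on $\nu$ gives $A_\nu^+=A_\mu^+F(W)$, and so $I_\nu=F(W)^{-1}I_\mu F(W)$. A symbol $e$ of height $h$ satisfies $eW=t^{4nh}We$, and $W$ has height zero. Hence the parts of height $h$ are related by
\begin{equation}\label{e:height}
I_\mu^{(h)}=\frac{F(W)}{F(t^{4nh}W)}\,I_\nu^{(h)}.
\end{equation}
If $n\nmid k$, the terms of rank $k$ in $I_\mu$ and $I_\nu$ both have height $\frac12-\{k\mu\}\in(-\frac12,\frac12)$. If $n\mid k$ and $k>0$, the term in $I_\mu$ has height $\frac12$ and the term in $I_\nu$ has height $-\frac12$. Since $e_{jn,jd\pm1/2}=t^{\pm jn}W^jy^{\pm1}$, the cases $h=\pm\frac12$ of \eqref{e:height} read
$$1+\sum_jt^{jn}\ka_{jn}(\mu)W^j=\frac{F(W)}{F(t^{2n}W)},\qquad
1+\sum_jt^{-jn}\ka_{jn}(\nu)W^j=\frac{F(t^{-2n}W)}{F(W)}.$$
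Rescaling $W$, we obtain
\begin{equation}\label{e:edge}
1+\sum_j\ka_{jn}(\mu)W^j=1+\sum_j\ka_{jn}(\nu)W^j=\frac{F(t^{-n}W)}{F(t^nW)}.
\end{equation}
The coefficient of $W$ on the right is $\qn{n}b_{n,d}$. By Theorem \ref{t:AB}, this is a power of $t$ times $\frac{1-t^{2n}}{1-t^2}\Delta(t)L_{n,d}(t)$. As $\Delta(1)=C_0$, part (a) follows.

For (b), write the logarithm of \eqref{e:edge} as $\sum_j\ell_jW^j$. By assumption $\ell_j\in\cO$. Moreover $\log F(W)=\sum_j\ell_jW^j/\qn{jn}$, whence
$$\frac{F(W)}{F(t^{4nh}W)}=\exp\sum_j\frac{1-t^{4nhj}}{\qn{jn}}\,\ell_jW^j.$$
The fraction in the exponent lies in $\cO$ and has the value $2h$ at $t=1$. So the factor in \eqref{e:height} has coefficients in $\cO$, and at $t=1$ it is the $2h$-th power of the series \eqref{e:edge}. For the terms of rank $k$ with $n\nmid k$ we have $2h=1-2\{k\mu\}$. The coefficients with $n\mid k$ are unchanged by \eqref{e:edge}. This is the operation \eqref{e:T}.
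\end{proof}

\section{Slope zero}\label{s:zero}
In this section we write $\ka_n=\ka_n(0)$. Proposition \ref{p:wall}(a), with $\nu=0$, $\mu=1/n$ and $M=n$, shows that $\ka_n\in\cO$. Let $K_n$ be its value at $t=1$.

\subsection{A sum over compositions}
\begin{prop}\label{p:comp}
Let $n\geq1$, and put $\ep_m=(t^{2m}-1)(1-t^{2m-2n})$. Then
\begin{equation}\label{e:comp}
\nabla_1\cdots\nabla_n=\sum_{k_1+\cdots+k_r=n}\ka_{k_1}\cdots\ka_{k_r}\prod_{\substack{0<m<n\\ m\text{ \rm not a cut}}}\ep_m.
\end{equation}
\end{prop}
\begin{proof}
We compute in two ways the limit, as $d\to+\infty$, of the coefficient of $e_{n,d}$ in $A_0^+$.

For $d>0$, this coefficient is the sum \eqref{e:HN} without the types having $d_r\leq0$. For such a type the exponent of $t$ is at least
$$2\sum_{i<r}(d_in_r-d_rn_i)=2(dn_r-d_rn)\geq2d.$$
Hence the limit is $B_n$.

On the other hand, put $X=e_{1,0}$ and $Y=y^2$, and write $A_0^+=\sum_n\Psi_n(Y)X^n$, where $\Psi_n$ is a power series and $\Psi_0=1$. We have $e_{k,1/2}=t^kX^ky$ and $X^ny=t^{-2n}yX^n$. The part of rank $n$ of the equation $JA_0^+=A_0^+I_0$, multiplied on the left by $t^{2n}y$, is therefore
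$$(1-t^{2n})(t^{2n}-Y)\,\Psi_n=Y\sum_{k=1}^nt^k\ka_k\Psi_{n-k}.$$
It follows that
$$\Psi_n=t^n\sum_{k_1+\cdots+k_r=n}\ka_{k_1}\cdots\ka_{k_r}\prod_{m\text{ a cut, or }m=n}\frac{Y}{(1-t^{2m})(t^{2m}-Y)}.$$
By partial fractions, $\Psi_n$ is a constant plus $\sum_{m=1}^nR_m/(1-t^{-2m}Y)$, where
$$R_n=\frac1{\qn{n}}\sum_{k_1+\cdots+k_r=n}\ka_{k_1}\cdots\ka_{k_r}\prod_{m\text{ a cut}}\ep_m^{-1}.$$
Since $Y^dX^n=t^{2nd}e_{n,d}$, the coefficient of $e_{n,d}$ for $d>0$ is $\sum_mR_mt^{2(n-m)d}$. This tends to $R_n$, so $R_n=B_n$. Finally $\ep_m=t^{2m-n}\qn{m}\qn{n-m}$, and thus $\prod_{m=1}^{n-1}\ep_m=\prod_{m=1}^{n-1}\qn{m}^2$. Multiplying $B_n=R_n$ by $\qn{n}\prod_m\ep_m$ gives \eqref{e:comp}.
\end{proof}

\subsection{The inversion formula}
We now extract an integral equation from \eqref{e:comp} by letting $n$ grow. This step is in the spirit of the treatment of the highest weight terms in \cite{BN}. Put
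$$\ep(\xi,\eta)=(e^{2\xi}-1)(1-e^{2\xi-2\eta}).$$

\begin{lem}\label{l:beta}
For $k\geq1$,
$$\binom{2k}{k}\int_0^\eta\ep(\xi,\eta)^k\,d\xi=\int_0^\eta(2\sinh\xi)^{2k}\,d\xi.$$
\end{lem}
\begin{proof}
Both sides vanish at $\eta=0$. Put $v=e^{2\xi}$ and $E=e^{2\eta}$. As $\ep(\eta,\eta)=0$, the derivative of the integral on the left with respect to $\eta$ is
$$kE^{-k}\int_1^E(v-1)^k(E-v)^{k-1}dv=\frac{k!^2}{(2k)!}\,\frac{(E-1)^{2k}}{E^k}.$$
It remains to note that $(E-1)^2/E=(2\sinh\eta)^2$.
\end{proof}

\begin{prop}\label{p:zero}
$\sum_{k\geq1}K_kx^k=V$.
\end{prop}
\begin{proof}
By \eqref{e:comp}, $\ka_1=\nabla_1$. So $K_1=C_0$, and $\ka_1$ is a unit in $\cO$. Regard $\ep_1,\ldots,\ep_{n-1}$ as indeterminates for the moment, and write the right-hand side of \eqref{e:comp} as $\ka_1^n\,\Xi_n(\ep_1,\ldots,\ep_{n-1})$. The polynomial $\Xi_n$ has constant term $1$, and
$$\Xi_n\big|_{\ep_m=0}=\Xi_m(\ep_1,\ldots,\ep_{m-1})\;\Xi_{n-m}(\ep_{m+1},\ldots,\ep_{n-1}).$$
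Consequently each monomial of $\log\Xi_n$ involves a set of consecutive variables, and its coefficient depends only on its sequence of exponents. That is,
\begin{equation}\label{e:cluster}
\log\Xi_n=\sum_{\alpha=(\alpha_1,\ldots,\alpha_l)}\gamma_\alpha\sum_{m=1}^{n-l}\ep_m^{\alpha_1}\cdots\ep_{m+l-1}^{\alpha_l},
\end{equation}
where $\alpha$ runs over the nonempty sequences of positive integers and $\gamma_\alpha\in\cO$ does not depend on $n$. With $|\alpha|=\sum\alpha_i$, let
$$\psi(w)=\sum_{k\geq1}\psi_kw^k=\sum_\alpha\gamma_\alpha\big|_{t=1}\,w^{|\alpha|}.$$

We first determine $\psi$. Substitute $t=e^s$, so that $\ep_m=\ep(ms,ns)$ and $\cO\subset\Q[[s]]$. Then \eqref{e:comp} gives
\begin{equation}\label{e:log}
\sum_{i=1}^n\log\frac{\nabla\big(2\sinh((i-\frac12)s)\big)}{C_0}=n\log\frac{\ka_1}{C_0}+\log\Xi_n.
\end{equation}
Fix $j\geq1$. Each $\ep_m$ is divisible by $s^2$, so only finitely many $\alpha$ contribute to the coefficient of $s^j$. The coefficient of $s^j$ in $\gamma_\alpha\ep_m^{\alpha_1}\cdots\ep_{m+l-1}^{\alpha_l}$ is a polynomial in $m,n$ of degree at most $j$. Its homogeneous part of degree $j$ is that of $\gamma_\alpha|_{t=1}\,\ep(m,n)^{|\alpha|}$. Summing over $m$, we see that for large $n$ the coefficient of $s^j$ on the right of \eqref{e:log} is a polynomial in $n$ of degree at most $j+1$. Its coefficient of $n^{j+1}$ is the coefficient of $\eta^{j+1}$ in $\int_0^\eta\psi(\ep(\xi,\eta))\,d\xi$. The same reasoning applies to the left of \eqref{e:log}. Hence, in $\Q[[\eta]]$,
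$$\sum_k\tau_k\int_0^\eta(2\sinh\xi)^{2k}d\xi=\sum_k\psi_k\int_0^\eta\ep(\xi,\eta)^kd\xi.$$
The $k$-th integral on the left has order exactly $2k+1$ in $\eta$. So Lemma \ref{l:beta} forces $\psi_k=\binom{2k}{k}\tau_k$, which means that $C_0e^{\psi(w)}=D(w)$.

Next, set $t=1$ in the coefficients of $\ka_1^n\Xi_n$, and set all the indeterminates $\ep_m$ equal to $w$. Call the result $Z_n(w)$, and put $Z_0=1$. By \eqref{e:cluster}, $Z_n/Z_{n-1}$ converges $w$-adically to $C_0e^\psi=D$. Removing the last part of a composition gives
$$Z_n=\sum_{k=1}^nK_kw^{k-1}Z_{n-k}.$$
Divide by $Z_n$ and let $n\to\infty$. We get $\sum_kK_k\,(w/D(w))^k=w$. Thus $\sum_kK_kx^k$ is the compositional inverse of $w/D(w)$, and by \eqref{e:V} so is $V$.
\end{proof}

\section{$\SU(n)$ Casson invariants}\label{s:casson}
\subsection{Proof of the main theorem}
Theorem \ref{main} is contained in the following statement.

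\begin{thm}
Assume $C_0\neq0$. For every rational $\mu\in[0,1)$ and every $k\geq1$, the element $\ka_k(\mu)$ lies in $\cO$ and has the value $c_k(\mu)$ at $t=1$. In particular $c_n(d/n)=nC_0\la_{n,d}$ for every reduced fraction $d/n\in(0,1)$.
\end{thm}
\begin{proof}
Choose $M$ at least as large as $k$ and the denominator of $\mu$. Let $0=\mu_0<\mu_1<\cdots<\mu_l=\mu$ be the fractions in $[0,\mu]$ with denominator at most $M$. The first assertion holds at $\mu_0$ by Proposition \ref{p:zero}. Proposition \ref{p:wall}(b) carries it, in all ranks up to $M$, from $\mu_{i-1}$ to $\mu_i$, because the operations $T_\nu$ with larger denominators are trivial modulo $x^{M+1}$. The last assertion now follows from Proposition \ref{p:wall}(a).
\end{proof}

\subsection{Linear and quadratic terms}
By \eqref{e:T}, $c_n(\mu)$ is a rational linear combination of monomials $V_{k_1}\cdots V_{k_r}$ with $k_1+\cdots+k_r=n$, with coefficients depending only on $\mu$. We first find the terms with $r\leq2$. For an integer $i$ with residue $\bar\imath\in\{0,\ldots,n-1\}$ modulo $n$, put
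$$\beta(i)=\bar\imath\,(n-\bar\imath).$$

\begin{prop}\label{p:quad}
Let $d/n\in(0,1)$ be reduced. Modulo monomials in the $V_k$ with at least three factors,
$$c_n(d/n)\equiv V_n+\frac12\sum_{i=1}^{n-1}\frac{\beta(id)-\beta(i)}{i(n-i)}\,V_iV_{n-i}.$$
\end{prop}
\begin{proof}
Write $h_k=\frac12-\{k\mu\}$ and
$$\Theta_{ij}(\mu)=\frac{\frac14(j-i)^2-(jh_i-ih_j)^2}{ij}.$$
We claim that $c_n(\mu)\equiv V_n+\frac12\sum_{i+j=n}\Theta_{ij}(\mu)V_iV_j$ for $0\leq\mu<1$. Both sides are right-continuous step functions of $\mu$ and equal $V_n$ at $\mu=0$. By \eqref{e:T}, the left side jumps at $\mu$ by $\sum2h_jV_iV_j$, summed over the pairs with $i+j=n$, $i\mu\in\Z$ and $j\mu\notin\Z$. For such a pair $h_i$ jumps from $-\frac12$ to $\frac12$, so $\Theta_{ij}=\Theta_{ji}$ jumps by $2h_j$. If both or neither of $i\mu$ and $j\mu$ are integers, $\Theta_{ij}$ does not jump. This proves the claim.

At $\mu=d/n$ we have $h_j=-h_i$ for $i+j=n$. Hence $(jh_i-ih_j)^2=n^2h_i^2=\frac14n^2-\beta(id)$, while $\frac14(j-i)^2=\frac14n^2-\beta(i)$.
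\end{proof}

Now set $C_0=1$, regard $C_1,C_2,\ldots$ as indeterminates, and put
$$p_{n,d}=c_n(d/n)/n\in\Q[C_1,C_2,\ldots].$$
By \eqref{e:V}, $V_1=1$, and $V_{k+1}$ is homogeneous of weight $k$ with linear part $\binom{2k}{k}C_k$. In particular $V_2,V_3,\ldots$ are algebraically independent. A monomial $V_{k_1}\cdots V_{k_r}$ of $c_n(\mu)$ has weight $n-r$, so all terms of $p_{n,d}$ have weight at most $n-1$.

\begin{prop}\label{p:lin}
Let $0<d<n$. The polynomial $p_{n,d}$ has no constant term. For $1\leq k\leq n-1$, the coefficient of the monomial $C_k$ in $p_{n,d}$ is
$$\frac1n\binom{2k}{k}\binom{n-1}{k}^{-1}\binom{d-1}{n-1-k}\binom{n-d-1}{n-1-k}.$$
\end{prop}
\begin{proof}
We do not assume that $n$ and $d$ are coprime. Let $\mathfrak m$ be the ideal generated by $C_1,C_2,\ldots$. The operations $T_\nu$ with $0<\nu<1$ preserve the conditions $c_1=1$ and $c_k\in\mathfrak m$ for $k\geq2$. Modulo $\mathfrak m^2$, the only effect of $T_\nu$ is to add $(1-2\nu)c_n$ to $c_{n+1}$ for each $n$ with $n\nu\in\Z$. It leaves these $c_n$ unchanged. For $1\leq d\leq n$, we have $e/n\leq d/(n+1)$ exactly when $e\leq d-1$. Therefore
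$$c_{n+1}\Big(\frac d{n+1}\Big)\equiv V_{n+1}+\sum_{e=1}^{d-1}\frac{n-2e}{n}\,c_n\Big(\frac en\Big)\pmod{\mathfrak m^2}.$$
Fix $k$, and let $u_{n,d}$ be the coefficient of $C_k$ in $c_n(d/n)$. Then $u_{n,d}=0$ for $n\leq k$, and $u_{k+1,d}=\binom{2k}{k}$. For $n\geq k+1$,
$$u_{n+1,1}=0,\qquad u_{n+1,d+1}-u_{n+1,d}=\frac{n-2d}{n}\,u_{n,d}\quad(0<d<n).$$
The stated expression, multiplied by $n$, obeys the same recursion. Indeed, with $j=n-1-k$ we have $\binom nk=\frac n{j+1}\binom{n-1}k$ and
$$\binom d{j+1}\binom{n-d-1}{j+1}-\binom{d-1}{j+1}\binom{n-d}{j+1}=\frac{n-2d}{j+1}\binom{d-1}j\binom{n-d-1}j.$$
The proposition follows by induction on $n$.
\end{proof}

\subsection{Independence of the invariants}
By a theorem of Burde \cite{Bu}, every monic reciprocal integer polynomial $\Delta$ of even degree with $\Delta(1)=\pm1$ is the Alexander polynomial of a fibered knot in $S^3$. So every monic $\nabla\in\Z[z^2]$ with $C_0=1$ occurs, and any finitely many of $C_1,C_2,\ldots$ can be given arbitrary integer values. By Theorem \ref{main}, a polynomial relation among the functions $\la_{n,d}$ is therefore also a relation among the polynomials $p_{n,d}$.

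\begin{proof}[Proof of Theorem \ref{indep}]
(a) Let $(n,d)$ be normalized. By Proposition \ref{p:lin}, the smallest $k$ for which $C_k$ appears in the linear part of $p_{n,d}$ is $k=n-d$. For fixed $n$, the differentials of the $p_{n,d}$ at the origin are thus linearly independent. By the Jacobian criterion, the $p_{n,d}$ are algebraically independent.

(b) Suppose there is a nontrivial linear relation. Let $n$ be the largest rank occurring in it, and let $a_d$ be the coefficient of $p_{n,d}$. The part of weight $n-1$ gives $\sum_da_d=0$. So at least two degrees occur, and $n\geq5$.

In weight $n-2$, the lower ranks contribute only a multiple of $V_{n-1}$. Taking the coefficient of $V_iV_{n-i}$ for $2\leq i\leq n-2$ and using Proposition \ref{p:quad}, we find
\begin{equation}\label{e:rel}
\sum_da_d\,\beta(id)=0.
\end{equation}
This also holds for $i=0$. The sum of $\beta(id)$ over all $i\in\Z/n$ does not depend on $d$, so the left sides of \eqref{e:rel} add up to zero. As $\beta$ is even, \eqref{e:rel} holds for $i=\pm1$ too, and hence for all $i$.

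Extend $a$ to an even function on $(\Z/n)^\times$, and insert in \eqref{e:rel} the Fourier series
$$\frac{\beta(i)}{n^2}=\frac16-\frac1{2\pi^2}\sum_{m\neq0}\frac{e^{2\pi\sqrt{-1}\,mi/n}}{m^2}.$$
By the independence of the characters of $\Z/n$, for every residue $r$ we have $\sum a_d/m^2=0$, where the sum runs over $d\in(\Z/n)^\times$ and $m\neq0$ with $md\equiv r$. Let $\chi$ be an even Dirichlet character modulo $n$. Multiplying by $\chi(r)$ and summing over $r$ gives
$$2L(2,\chi)\sum_da_d\chi(d)=0.$$
The Euler product shows that $L(2,\chi)\neq0$. So the even function $a$ is orthogonal to all even characters, and $a=0$. This contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{knot}]
Here $C_0=C_{n-2}=1$, and the other $C_k$ vanish. Since $2(n-2)>n-1$, no higher power of $C_{n-2}$ occurs in $p_{n,d}$. Hence $\la_{n,d}$ is the coefficient in Proposition \ref{p:lin} with $k=n-2$.
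\end{proof}

\subsection{The total Betti number}
\begin{proof}[Proof of Corollary \ref{betti}]
We may assume $0<d<n$. Choose $\varphi$ acting as $-1$ on $H^1(\Sigma)$. Then $\Delta(t)=(1+t)^{2g}$, and by Theorem \ref{t:AB}, $\la_{n,d}$ is the total Betti number of $N_{n,d}$.

We have $\nabla=(4+z^2)^g$. So $C_0=4^g$ and $\tau_1=g/4$, and every $\tau_k$ is a constant multiple of $g$. By Lagrange inversion, $kV_k$ is the coefficient of $w^{k-1}$ in $D(w)^k$. Thus $4^{-gk}V_k/k$ is a polynomial in $g$ with leading term
$$q_k\,(g/2)^{k-1},\qquad q_k=k^{k-2}/k!.$$
By Theorem \ref{main} and Proposition \ref{p:quad},
$$\frac{\la_{n,d}-\la_{n,1}}{4^{g(n-1)}}=\frac{(g/2)^{n-2}}{2n}\sum_{i=1}^{n-1}\big(\beta(id)-\beta(i)\big)\,q_iq_{n-i}+O(g^{n-3}).$$
The ratio $q_{k+1}/q_k=(1+1/k)^{k-2}$ is strictly increasing in $k$. Hence $q_iq_{n-i}$ is a strictly decreasing function of $\beta(i)$. Multiplication by $d$ permutes the nonzero residues modulo $n$. By the rearrangement inequality, the sum is therefore nonnegative, and it vanishes only if $\beta(id)=\beta(i)$ for all $i$. For $i=1$ this would mean $d\equiv\pm1\pmod n$.
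\end{proof}

\end{document}
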